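# Best constants in the reverse Hölder inequality for centred log-concave random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in $\|X\|_q\le C\|X\|_p$ for centred log-concave random variables, for all real $1\le p<q$ and for all $-1<p<q\le1$. It is attained by the Laplace law or by the centred one-sided exponential law. This extends the $L_p$–$L_1$ theorem of Melbourne, Roysdon, Tang and Tkocz, proves their $L_p$–$L_2$ conjecture, and proves a conjecture of Eitan. For $p\le-1/2$ and large $q$, we show that neither law is extremal.

## 1. Known and new results

Let $\mathcal E,\mathcal E'$ be independent standard exponential random variables, and put
$$X_t=(\mathcal E-1)-t(\mathcal E'-1),\qquad 0\le t\le1 .$$
Thus $X_0=\mathcal E-1$, while $X_1$ has the Laplace law and $\|X_1\|_r=\Gamma(r+1)^{1/r}$. Expressions at $r=0$ are defined by continuity. For $-1<p<q<\infty$ let
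$$R_{p,q}(X)=\frac{\|X\|_q}{\|X\|_p},\qquad C^*_{p,q}=\sup R_{p,q}(X),$$
where the supremum is over all $X$ with a log-concave density and mean zero.

For symmetric $X$, the Laplace law is extremal by Barlow, Marshall and Proschan [1]. For centred $X$, the best previous results known to me are the following.

* Eitan [3] reduced the problem for $1<p<q$ to the family $X_t$. He proved that $X_0$ is extremal for $p=2$ and even $q$, and, by computer, for even $p<q<100$. He conjectured this for all even $p<q$.
* Murawski [7] proved $C^*_{p,q}\le q/p$ for $1\le p<q$, and stated the determination of $C^*_{p,q}$ as an open problem.
* Melbourne, Roysdon, Tang and Tkocz [6] found $C^*_{p,q}$ when $p=1$ or $q=1$. They deduced that $X_1$ is extremal for $p\le1\le q\le p_0=2.9414\ldots$. In [6, §3.1] they conjectured the answer when one exponent equals $2$.

**Theorem 1.** *Let $-1<p<q<\infty$, with $p\ge1$ or $q\le p_0$. Then*
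$$C^*_{p,q}=\max\left\{\frac{\Gamma(q+1)^{1/q}}{\Gamma(p+1)^{1/p}},\ \frac{\|\mathcal E-1\|_q}{\|\mathcal E-1\|_p}\right\}.\tag{1}$$
*Moreover, for every centred log-concave $X$:*

* *(a) $r\mapsto\|X\|_r/\|\mathcal E-1\|_r$ is nonincreasing on $[2,\infty)$. It is strictly decreasing unless $X$ is distributed as a real multiple of $\mathcal E-1$.*
* *(b) $r\mapsto\|X\|_r/\Gamma(r+1)^{1/r}$ is nonincreasing on $(-1,1]$.*

Formula (1) solves the problem stated in [7]. Part (a) contains Eitan's conjecture, including its equality case. Part (b) strengthens the first half of [6, Theorem 2], which compares $r$ only with $1$.

**Corollary 2.** *The function $D(r)=\log(\|X_1\|_r/\|X_0\|_r)$ increases strictly on $[1,p_c]$ and decreases strictly to $0$ on $[p_c,\infty)$, for some $p_c\in(3/2,2)$. For $1\le p<q$, the variable $X_1$ is extremal if $D(p)\le D(q)$, and $X_0$ is extremal if $D(p)\ge D(q)$.*

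*In particular, there is $p^*\in(3/2,7/4)$ such that $\|X\|_p/\|X\|_2$ is minimised by $X_1$ for $1\le p\le p^*$, minimised by $X_0$ for $p^*\le p<2$, and maximised by $X_0$ for $p>2$.*

Numerically $p^*\approx1.68$. The last statement is the conjecture of [6]. Some restriction on the exponents in Theorem 1 is necessary, because there is a third phase.

**Theorem 3.** *If $-1<p\le-1/2$ and $q$ is sufficiently large in terms of $p$, then (1) is false, and $C^*_{p,q}$ is attained by some $X_t$ with $0<t<1$.*

I do not locate the phase boundaries in the region $p<1$, $q>p_0$.

The main new tool is a differential equation in $t$ satisfied by $\mathbb E|X_t|^r$. Maximum principles for this equation exclude interior maxima of $R_{p,q}(X_t)$ in two compact ranges of exponents. All other cases with $p\ge1$ then follow from unimodality in $r$. Part (b) needs a separate argument, since the known reductions to $X_t$ do not cover $q<1$.

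## 2. Preliminaries

We use four known facts.

**(R) Reduction.** If $1\le p<q$ or $-1<p\le1\le q$, then $C^*_{p,q}=\max_{0\le t\le1}R_{p,q}(X_t)$. For $p>1$ this is [3, Theorem 12, arXiv numbering]. For $p\le1\le q$ it follows from [6, Lemma 6], which compares $X$ with a single rescaled $\pm X_t$ for all functions that are convex on each half-line.

**(Z) Descartes' rule** [8, Part V]. If a nonzero function $K$ has at most $n$ sign changes on $(0,\infty)$, then $r\mapsto\int_0^\infty x^rK(x)\,dx$ has at most $n$ zeros, counted with multiplicity, in its open interval of absolute convergence.

**(B) Borell's inequality** [2]. If $f$ is integrable and log-concave on $(0,\infty)$, then
$$H_f(r)=\frac1{\Gamma(r+1)}\int_0^\infty x^rf(x)\,dx$$
is log-concave on $(-1,\infty)$. It tends to $f(0+)$ as $r\downarrow-1$.

**(C) Crossing principle** [5], used as in [4, 6]. Let $\Delta\le0$ on a subinterval of $(0,\infty)$ and $\Delta\ge0$ off it. Let $\theta$ be continuous and strictly monotone, with $\int\Delta=\int\theta\Delta=0$. Then $\int\Phi(\theta)\Delta\ge0$ for convex $\Phi$. Indeed, a nonzero $\Delta$ must change sign twice, and we subtract from $\Phi$ the corresponding chord.

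### The family $X_t$

Put $u=1-t$ and $c_t=e^{t-1}/(1+t)$, and let
$$k_t(x)=e^x\quad(0\le x\le u),\qquad k_t(x)=e^{u-(x-u)/t}\quad(x>u),$$
with $k_0=0$ on $(1,\infty)$. For $x>0$, the density of $X_t$ equals $c_te^{-x}$ at $x$ and $c_tk_t(x)$ at $-x$. So $|X_t|$ has density $\rho_t=c_t(e^{-x}+k_t)$. Also $\int xk_t=1$, and $\int k_t=1/c_t-1$ decreases from $e-1$ to $1$.

For $0<t<1$ and $x>u$,
$$x\,\partial_tk_t=t^{-2}x(x-1-t^2)k_t=-\partial_x\big[(x-u)(x+tu)k_t/t\big].$$
Let $Y=u+t(\mathcal E+\mathcal E')$ and $V_r(t)=\mathbb E[Y^{r-2}(Y+tu)]$. Integration by parts gives, for $r>-1$,
$$\frac d{dt}\int_0^\infty x^rk_t\,dx=(r-1)te^uV_r.\tag{2}$$
Hence $M_r(t)=\mathbb E|X_t|^r$ satisfies
$$M_r'=\frac t{1+t}\big(M_r+(r-1)V_r\big).\tag{3}$$
Define
$$\ell_r(t)=\frac d{dt}\log\|X_t\|_r,\qquad D_t(r)=\log\frac{\|X_1\|_r}{\|X_t\|_r},$$
so that $D_0=D$. Call a function on $[1,\infty)$ *unimodal* if, for some $r_*\ge1$, it increases strictly on $[1,r_*]$ and decreases strictly afterwards.

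**Lemma 4.** *The functions $r\mapsto\ell_r(t)$, for $0<t<1$, and $r\mapsto D_t(r)$, for $0\le t<1$, are unimodal and tend to $0$ at infinity.*

*Proof.* Both are positive by (3). As $r\to\infty$, we have $M_r/\Gamma(r+1)\to c_t$ and $V_r/\Gamma(r+1)\to0$, so both tend to $0$. It therefore suffices to show that they take each positive value at most twice.

For $\lambda>0$ we have $M_r'-\lambda rM_r=\int x^rK$, where $K=\partial_t\rho_t+\lambda\,\partial_x(x\rho_t)$. The function $K$ is positive on $(0,u)$. On $(u,\infty)$ it is a combination of $e^{-x},xe^{-x},e^{-x/t},xe^{-x/t}$, so it has at most three zeros there. It is eventually negative. Its number of sign changes is thus odd and at most four, hence at most three. Apply (Z), noting that $r=0$ is one of the zeros.

Next, $D_t(r)=\log\lambda$ means $\int x^r(\rho_t-\lambda e^{-\lambda x})\,dx=0$. The function $e^{\lambda x}\rho_t$ increases on $(0,u)$ and is convex on $(u,\infty)$. It is continuous if $t>0$, and monotone on $(u,\infty)$ if $t=0$. Again there are at most three sign changes, and $r=0$ is one of the zeros. ∎

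## 3. The differential equation

Let $r>1$, $\varepsilon=r-2$ and $0<t<1$. Put
$$a=\frac1{1-t},\qquad b=a-1,\qquad z=ab\in(0,\infty).$$
Then $(a+b)^2=1+4z$, $a^2+b^2=1+2z$ and $dz=(a+b)\,db$. For $Z=aX_t=a\mathcal E-b\mathcal E'-1$, let
$$m=m_r(z)=\mathbb E|Z|^r,\qquad j(z)=r\,\mathbb E\big[|Z|^{r-1}\operatorname{sgn}Z\big].$$
Set
$$G_+=\int_0^\infty|x-1|^re^{-x/a}dx,\qquad G_-=\int_0^\infty(x+1)^re^{-x/b}dx.$$
The formula for the density of $Z$ and integration by parts give
$$(a+b)m=G_++G_-,\qquad(a+b)j=G_+/a-G_-/b,\tag{4}$$
$$a^2\frac{dG_+}{da}=((r+1)a+1)G_+-a,\qquad b^2\frac{dG_-}{db}=((r+1)b-1)G_-+b.\tag{5}$$
Differentiate (4), and substitute $G_+=a(m+bj)$ and $G_-=b(m-aj)$. With primes denoting $d/dz$,
$$\begin{aligned}z(1+4z)m'&=(2rz-1)m+(1-(r-1)z)j+1,\\ z^2(1+4z)j'&=(1+(2-r)z)m-(1+2z)\big[(1-(r-1)z)j+1\big].\end{aligned}\tag{6}$$
These imply $zj'=rm-(1+2z)m'$. Differentiate the first equation of (6) twice, and use this identity to eliminate $j'$ and $j''$. The result is $\mathcal L_rm=0$, where
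$$\begin{aligned}\mathcal L_rm={}&z^3(1+4z)m'''+z\big[1+(6-r)z+(18-4r)z^2\big]m''\\&-\big[1+(2r-1)z-(r^2-9r+12)z^2\big]m'+r\big[1+(r-1)z\big]m.\end{aligned}$$
This derivation used only (4) and (5), and (5) is preserved when $a^{r+1}e^{-1/a}$ is added to $G_+$. Hence also
$$\mathcal L_rh_r=0,\qquad h_r=\frac{a^{r+1}e^{-1/a}}{a+b}.\tag{7}$$

### Normalising the variance

Put
$$s=\frac{2z}{1+2z}=\frac{2t}{1+t^2}\in(0,1),\qquad\xi=1-s.$$
The parameters $t,z,s$ increase together. Define
$$F_r(s)=\frac{\mathbb E|X_t|^r}{\|X_t\|_2^r},\qquad\gamma_r=-\frac1{rs}\frac{dF_r}{ds},\qquad\kappa_r=\frac{\gamma_r}{F_r}.$$
These definitions also make sense for $r=1$. We have
$$\frac d{ds}\log R_{p,q}(X_t)=s(\kappa_p-\kappa_q),\qquad\kappa_r=\frac{(1+t^2)^3}{4t(1-t^2)}(\ell_2-\ell_r).\tag{8}$$
Thus $\kappa_2=0$ and $\kappa_1=t(1+t^2)^2/(4(1+t)^2)\le1/4$. By Lemma 4,
$$\kappa_r<\max(\kappa_p,\kappa_q)\qquad(1\le p<r<q).\tag{9}$$
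For $r>1$, (3) gives $\ell_r=O(t)$ at $t=0$. At $t=1$, both $M_r$ and $V_r$ equal $\Gamma(r+1)+O(u)$, so $\ell_r=\frac12+O(u)$. Therefore $\gamma_r$ is bounded on $(0,1)$.

In $\mathcal L_rm=0$ substitute $m=\xi^{-r/2}F_r$, $z=s/(2\xi)$, $d/dz=2\xi^2d/ds$ and $dF_r/ds=-rs\gamma_r$. After division by $-\frac r4s^2\xi^{-r/2}$ we obtain, with primes now denoting $d/ds$,
$$A\gamma_r''+B\gamma_r'=C\gamma_r-\varepsilon\alpha F_r,\tag{10}$$
where
$$\begin{gathered}A=4s^2(1+s)\xi^2,\qquad B=\xi\big[8+8s-20s^3+2\varepsilon s(1+s)(3s-2)\big],\\ \alpha=\xi+\varepsilon s/2,\qquad C=C_0+\varepsilon C_1+\varepsilon^2C_2,\\ C_0=4+12s^2-12s^3,\qquad C_1=4-4s-10s^2+12s^3,\qquad C_2=s\xi(2+3s).\end{gathered}$$
Since $C_1=4\xi^3+2s(4\xi^2-3s\xi+s^2)>0$ and $\varepsilon>-1$,
$$C>C_0-C_1=2s+2s\xi(1+12s)\ge0\quad\text{on }[0,1].\tag{11}$$

## 4. Exponents on opposite sides of 2

**Lemma 5 (maximum principle).** *Let $v\in C^2(0,1)$ be bounded and satisfy*
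$$Av''+\tilde Bv'=\tilde C(v-v_*).$$
*Assume that $\tilde B,\tilde C,v_*$ are continuous on $[0,1]$, $\tilde C>0$, $\tilde B(0)>0$ and $\tilde B=O(\xi)$. If $v'(s_0)>0$, there are $0\le s_-<s_0<s_+\le1$ with*
$$v_*(s_-)<v(s_0)<v_*(s_+).$$
*If $v'(s_0)<0$, the same holds with these last inequalities reversed. Moreover, $\min v_*\le v\le\max v_*$.*

*Proof.* Let $(s_-,s_+)$ be the maximal interval containing $s_0$ on which $v'>0$. It suffices to prove $v(s_-)\ge v_*(s_-)$ and $v(s_+)\le v_*(s_+)$, taking one-sided limits at $0$ and $1$. At an endpoint in $(0,1)$, this follows from $v'=0$ and the sign of $v''$.

Suppose $s_-=0$ and the inequality fails. Near $0$ we get $v''\le-c/s^2$ for some $c>0$, so $v'\ge c/s-O(1)$. This contradicts boundedness.

Suppose $s_+=1$ and the inequality fails. Near $1$ we get $\xi^2v''+K\xi v'\ge c$ for some $K,c>0$, that is, $(\xi^{-K}v')'\ge c\xi^{-K-2}$. Thus $v'\ge c'/\xi$ near $1$, again a contradiction.

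For $v'(s_0)<0$, consider $-v$. Finally, on the open set where $v\notin[\min v_*,\max v_*]$ we must have $v'=0$, and hence $v=v_*$. So that set is empty. ∎

**Lemma 6.** *For $1<r\le3$, the function $\alpha/C$ is decreasing on $[0,1]$.*

*Proof.* Put $\eta=4-r\in[1,3)$ and $\sigma=\eta s$. Expansion gives
$$\alpha C'-\alpha'C=2\eta+\Big(\eta+6-\frac4\eta\Big)\sigma\Big(2-\frac\sigma2\Big)-9\sigma^2+3\sigma^3.$$
For fixed $\sigma\in[0,3]$ this increases with $\eta$, and $\eta\ge\max(1,\sigma)$.

For $\sigma\le1$ it is therefore at least $2+6\sigma-\frac{21}2\sigma^2+3\sigma^3$. This polynomial is concave on $[0,1]$, with endpoint values $2$ and $\frac12$. For $\sigma\ge1$ it is at least $-8+16\sigma-10\sigma^2+\frac52\sigma^3$, which is increasing and equals $\frac12$ at $1$. ∎

**Lemma 7.** *If $q>2$, then $\kappa_q>0$. If $2<q\le3$, then also $\gamma_q'\le0$ and $\kappa_q\le2/13$.*

*Proof.* Apply Lemma 5 to (10), with $v_*=\varepsilon\alpha F_q/C>0$. It gives $\gamma_q>0$, so $F_q$ decreases. If $q\le3$, then $v_*$ decreases by Lemma 6. Lemma 5 now gives $\gamma_q'\le0$ and
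$$\gamma_q\le v_*(0)=\frac{\varepsilon F_q(0)}{4(1+\varepsilon)}\le\frac{F_q(0)}8.$$
Integrating $F_q'=-qs\gamma_q$ gives $F_q\ge\frac{13}{16}F_q(0)$, so $\kappa_q\le2/13$. ∎

**Lemma 8.** *Let $1<p<2$. There is $s_p\in[0,1)$ such that $\kappa_p<0$ exactly on $(0,s_p)$. On $(s_p,1)$, the function $\gamma_p/(5+s^2)$ is nondecreasing.*

*Proof.* Put $\delta=2-p$, so $\varepsilon=-\delta$. Let
$$E=A+sB=s\xi\beta,\qquad\beta=8+12s-24s^3-2\delta s(1+s)(3s-2),$$
and $\hat C=(5+s^2)C-2E$. Since $\beta\le8+16s$, while $5C>s\xi(20+120s)$ by (11), we have $\hat C>0$ on $[0,1]$. The function $v=\gamma_p/(5+s^2)$ satisfies the hypotheses of Lemma 5 with
$$\tilde B=B+\frac{4sA}{5+s^2},\qquad\tilde C=\frac{\hat C}{5+s^2},\qquad v_*=-\frac{\delta\alpha F_p}{\hat C}.$$
Here $v_*$ is negative before its simple zero $s_1=2/(2+\delta)>2/3$. We claim that $v_*'>0$ on $[s_1,1)$.

On $[2/3,1]$ we have
$$\begin{gathered}C\ge2+10\xi,\qquad C_0'\le-8(1-3\xi),\qquad C_1'\ge-\tfrac43,\qquad C_2'\le0,\\ \beta\le9,\qquad-\beta'\le90s^2.\end{gathered}$$
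Using $s^3\xi\le27/256$, these give
$$(5+s^2)C'\le-32+120\xi,\qquad E\le9\xi,\qquad-2E'\le37-36\xi.$$
As $\frac52(5+s^2)-2s\ge12$, it follows that
$$\tfrac52\hat C-\hat C'\ge12(2+10\xi)-45\xi+(32-120\xi)-(37-36\xi)=19-9\xi>0.$$
Also $\kappa_p\le1/4$, by (9) with exponents $1<p<2$. Hence on $(s_1,1)$,
$$(\log v_*)'=\frac1{s-s_1}-ps\kappa_p-\frac{\hat C'}{\hat C}>3-\frac12-\frac52=0.$$
This proves the claim.

Consequently, for some $\epsilon_0>0$, the function $v_*$ never crosses a level above $-\epsilon_0$ downwards. By Lemma 5, $v'\ge0$ wherever $v>-\epsilon_0$.

It remains to exclude $\gamma_p<0$ on all of $(0,1)$. In that case (10) would give $A\gamma_p''+B\gamma_p'\le-c<0$ near $1$. There $B/A=-(1+\delta)/(2\xi)+O(1)$, so the integrating factor $\mu=\exp\int B/A$ is comparable to $\xi^{(1+\delta)/2}$. We would get $(\mu\gamma_p')'\le-c'\xi^{(\delta-3)/2}$. Since $\delta<1$, this gives $\gamma_p'\le-c''/\xi$ near $1$, contradicting boundedness. ∎

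**Proposition 9.** *If $1<p<2<q\le3$, then $R_{p,q}(X_t)$ is maximal at $t=0$ or $t=1$.*

*Proof.* Suppose $\kappa_p=\kappa_q=\kappa$ at some $s\in(0,1)$. Then $0<\kappa\le2/13$. Since $(\log\kappa_r)'=\gamma_r'/\gamma_r+rs\kappa_r$, Lemmas 7 and 8 give
$$(\log\kappa_p)'-(\log\kappa_q)'\ge\frac{2s}{5+s^2}-(q-p)s\kappa\ge s\Big(\frac13-\frac4{13}\Big)>0.$$
By (8), every interior critical point of the ratio is a strict local minimum. ∎

## 5. Two exponents below 2

**Proposition 10.** *If $3/2\le p<q<2$, then $R_{p,q}(X_t)$ is maximal at $t=0$ or $t=1$.*

*Proof.* For $s\ge s_p$ we have $\kappa_p\ge0=\kappa_2$. By (8) and (9), the ratio has positive derivative there. We may thus assume $s_p>0$. We work on the bounded interval $I=(0,z_p)$ corresponding to $(0,s_p)$, with primes denoting $d/dz$. Put $\delta=2-p\le1/2$.

**Step 1: the equation for the logarithmic derivative.** Write
$$\Omega=\frac{p\,m_p}{m_p'}=1+2z+w,\qquad y=w'.$$
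The definitions give $w=2s\xi\Omega\kappa_p$, so $w<0$ on $I$. The function $n=m_p^{r/p}$ satisfies
$$\frac{n'}{rn}=\frac1\Omega,\qquad\frac{n''}{rn}=\frac{r-\Omega'}{\Omega^2},\qquad\frac{n'''}{rn}=\frac{(r-\Omega')(r-2\Omega')-\Omega\Omega''}{\Omega^3}.$$
Substitution gives
$$\mathcal L_rn=-\frac{rz^2n}{\Omega^3}\Big[z(1+4z)\Omega w''+P_0+(r-2)P_1+(r-2)^2P_2\Big],$$
where
$$\begin{aligned}P_0&=(z^{-1}+4+10z)\Omega y-2z(1+4z)y(1+y)-(1+z)\Omega^2w/z^2,\\P_1&=1+2w-2zw-w^2-w^2(1+w)/z+(1+4z)(z-1-w)y,\\P_2&=z-w-w^2.\end{aligned}$$
Taking $r=p$ yields
$$z(1+4z)\Omega w''+P_0-\delta P_1+\delta^2P_2=0.\tag{12}$$
Taking $r=q$ and subtracting (12) from the bracket shows that
$$-\mathcal L_q(m_p^{q/p})\ \text{ has the sign of }\ \Sigma:=P_1+(p+q-4)P_2.\tag{13}$$

**Step 2: bounds on $I$.** Put $W=-w>0$. We claim that
$$W\le\frac{4z}3,\qquad W\le\frac\delta{14},\qquad y\le\frac\delta{12}.\tag{14}$$

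The maximum of $F_p$ is $F_p(s_p)$. Lemmas 5 and 6 applied to (10) give
$$\gamma_p\ge-\frac\delta{4(1-\delta)}F_p(s_p)\ge-\frac14F_p(s_p).$$
On $(0,s_p)$ we therefore have $F_p\ge\frac34F_p(s_p)$ and $|\kappa_p|\le1/3$. Since $\xi\Omega\le1$, we get $W\le2s/3\le\min(4z/3,\,2/3)$. In particular, $P_2>0$ and $\Omega\ge2z$.

The function $W$ vanishes at both ends of $I$. At its maximum, $y=0$ and $w''\ge0$, so (12) gives
$$(1+z)\Omega^2W/z^2\le\delta(1+2zW)\le\delta+zW.$$
Using $\Omega\ge2z$ gives $W\le1/8$. Using $\Omega\ge\frac78+2z$ then gives $W(3z+\frac{15}2+4/z)\le\delta$. Hence $W\le\delta/14$.

There are points arbitrarily close to $0$ with $y<0$. If the third bound failed, there would be a point with $y=\delta/12$ and $w''\ge0$. At that point (12) would give
$$\delta\ge y\Big[(z^{-1}+4+10z)\big(\tfrac9{10}+2z\big)-3z(1+4z)\Big]=y\Big[\frac{0.9}z+5.6+14z+8z^2\Big]>12y,$$
a contradiction. This proves (14).

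**Step 3: $\Sigma$ is initially positive and changes sign at most once on $I$.** For $z\le4/5$, using $p+q-4\ge-1$ and (14),
$$\Sigma\ge P_1-P_2\ge(1-z)\Big(1-\frac{1+4z}{24}\Big)-\frac{13}3W\ge\frac{33}{200}-\frac{13}{84}>0.$$
Now suppose $\Sigma=0$ at some $z\ge4/5$, and put $\delta_1=2-q>0$. At this point (12) reads $z(1+4z)\Omega w''=\delta\delta_1P_2-P_0$. Differentiate $\Sigma$, substitute this value of $w''$, and use $2(z-1-w)=\Omega-3(1+w)$. This gives
$$\begin{aligned}\Sigma'={}&-(\delta+\delta_1)\big(1-(1+2w)y\big)+\delta\delta_1\frac{(z-1-w)P_2}{z\Omega}\\&+Qy-\frac{3(1+w)(1+4z)}\Omega y^2\\&+\frac w{z^3}\big[z^2(1-w)-2z(1+w)-(1+w)^2\big],\end{aligned}$$
where
$$Q=6+4w+\frac{3+2w-3w^2}z+\frac{1+w}{z^2}-\frac{3(1+w)(1+4z)}\Omega.$$
We estimate the three lines using $-1/28\le w<0$ and $y\le\delta/12\le1/24$.

* Since $z-1-w\le z$ and $0<P_2\le\Omega$, the first line is at most $-\frac{23}{24}(\delta+\delta_1)+\frac12\delta_1\le-\frac{23}{24}\delta$.
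* Since $\frac{21}{13}\le(1+4z)/\Omega\le2$, we have $0<Q<7$. The second line is at most $\frac7{12}\delta$.
* The third line is at most $W(2z^{-2}+z^{-3}-z^{-1})\le4W\le\frac27\delta$.

Thus $\Sigma'\le-\frac5{56}\delta<0$ at every zero of $\Sigma$.

**Step 4: integration.** We use the classical factorisation of a differential operator by Wronskians. Take $h=h_q$ from (7), and put
$$\varphi=m_p^{q/p}/h,\qquad\psi=m_q/h.$$
On $(0,z_p]$ both $\kappa_p$ and $\kappa_q$ are nonpositive, by (9). So $m_p^{q/p}$ and $m_q$ have logarithmic derivatives at least $q/(1+2z)$. On the other hand, since $a(a+b)=a^2+b^2+b$,
$$\frac{h'}h=\frac q{a(a+b)}+\frac b{a^2(a+b)^2}<\frac q{a^2+b^2}=\frac q{1+2z}.$$
Hence $\varphi',\psi'>0$ on $(0,z_p]$.

Because $\mathcal L_qh=0$, there are functions $e_1,e_2$ such that, for every smooth $g$,
$$\mathcal L_q(hg)=z^3(1+4z)h\,(g'''+e_2g''+e_1g').$$
Here $e_2=z^{-2}+O(1/z)$ at $0$. Let $\mu=\exp\int e_2$ and $U=\mu(\psi''\varphi'-\psi'\varphi'')$. Since $\mathcal L_q(h\psi)=0$,
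$$U'=-\frac{\mu\psi'\,\mathcal L_q(m_p^{q/p})}{z^3(1+4z)h}.$$
By (13), this has the sign of $\Sigma$.

At $0$, the factor $\mu=\exp(-1/z+O(\log(1/z)))$ decays faster than any power of $z$. By (6), the derivatives of $\varphi$ and $\psi$ grow at most polynomially in $1/z$. So $U(0+)=0$. By Step 3, $U$ is initially positive and changes sign at most once.

Finally, put
$$T=\frac{\varphi\psi'}{\varphi'}-\psi=\frac{\varphi^2}{\varphi'}\big(R_{p,q}(X_t)^q\big)'.$$
Then $T'=\varphi U/(\mu\varphi'^2)$, so $T$ increases and then possibly decreases. We know that $T(z_p)>0$. Hence $T$ changes sign at most once, from negative to positive, and the ratio has no interior maximum. ∎

## 6. Theorem 1 for $p\ge1$, and Corollary 2

We have
$$M_r(0)=\frac1e\Big(\Gamma(r+1)+\sum_{k\ge0}\frac1{k!\,(r+k+1)}\Big).$$
This gives the following values.

| $r$ | $1$ | $3/2$ | $7/4$ | $2$ | $3$ |
|---|---|---|---|---|---|
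| $D(r)$ | $0.306\ldots$ | $0.341\ldots$ | $0.347\ldots$ | $0.346\ldots$ | $0.303\ldots$ |

By (R), we must show that $R_{p,q}(X_t)$ is maximal at an endpoint. By Propositions 9 and 10 and continuity in the exponents, this holds for $1\le p\le2\le q\le3$ and for $3/2\le p<q\le2$. Three cases remain.

* **$2\le p<q$.** Lemma 7 gives $\kappa_q>0=\kappa_2$, so $\kappa_p<\kappa_q$ by (9). By (8), the maximum is at $t=0$.
* **$1\le p<2$ and $q>3$.** Since $D(1)>D(3)$, unimodality gives $D(p)>D(3)$. Hence both $R_{p,3}(X_t)$ and $R_{3,q}(X_t)$ are maximal at $t=0$. So is their product.
* **$1\le p<3/2$ and $q\le2$.** Since $D(3/2)<D(2)$, we have $D(r)>D(3/2)$ for $r\in(3/2,2]$. For such $r$, the ratio $R_{3/2,r}(X_t)$ is therefore maximal at $t=1$. Equivalently, $D_t(r)\ge D_t(3/2)$ for every $t<1$. By Lemma 4, $D_t$ then increases on $[1,3/2]$. Thus $D_t(q)\ge D_t(p)$, and the maximum is at $t=1$.

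This proves (1) for $p\ge1$, and the monotonicity in (a).

Suppose the function in (a) is constant on an interval. By analyticity and uniqueness of Mellin transforms, after rescaling $|X|$ has density $\rho_0$. This density jumps at $1$. A log-concave density can jump only at an endpoint of its support, so after a reflection the support of $X$ begins at $-1$. Its density then equals $e^{-x-1}$ on $(1,\infty)$, and by log-concavity it is at most $e^{-x-1}$ on $(-1,1]$. Total mass one forces equality. This completes (a).

Corollary 2 follows from Lemma 4, the table, and the identity $R_{p,q}(X_1)/R_{p,q}(X_0)=e^{D(q)-D(p)}$. ∎

## 7. Exponents below 1

We now prove (b). Together with Section 6 and [6, Corollary 3], which covers $p\le1\le q\le p_0$, this completes Theorem 1.

**Lemma 11.** *Let $f$ be log-concave on $(0,\infty)$, with $f(0+)=\int xf=1$ and $f(x)\le e^x$. Then, for $-1<r<1$,*
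$$L_r(f):=H_f(r)-H_f(0)-rH_f'(r)\ge0.$$

*Proof of (b), assuming Lemma 11.* Let $g$ be the density of $X$, and put $f_\pm(x)=g(\pm x)/g(0)$ for $x>0$. As $X$ is centred, we can rescale it so that $\int xf_+=\int xf_-=1$. Log-concavity gives a number $\theta$ with $f_\pm(x)\le e^{\pm\theta x}$. If $|\theta|>1$, one of the two integrals would be less than $1$. So both $f_\pm$ satisfy the hypotheses of the lemma.

Put $H=H_{f_+}+H_{f_-}$, so that $\mathbb E|X|^r/\Gamma(r+1)=H(r)/H(0)$. The lemma gives
$$rH'(r)\le H(r)-H(0)\le H(r)\log\frac{H(r)}{H(0)}.$$
This says that $r^{-1}\log(H(r)/H(0))$ is nonincreasing. ∎

*Proof of Lemma 11.* Assume $r\ne0$, and put $J_f(r)=(H_f(r)-H_f(0))/r$. Then $J_f'(r)=-L_r(f)/r^2$.

We have $H_f(-1+)=H_f(1)=1$, so $H_f(0)\ge1$ by (B). Integrating $(1-x)(k_0-f)\ge0$ gives an upper bound, and so
$$1\le H_f(0)\le e-1.\tag{15}$$
For $c\ge1$, the set $\{f>ck_t\}$ is an interval, since $f\le e^x$ and $f$ is log-concave. Thus $ck_t-f$ has the sign pattern required in (C).

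**Step 1: if $J_{k_t}(r)\le0$, then $L_r(k_t)\ge0$.** This is trivial for $t=1$, where $H_{k_1}\equiv1$. Let $t<1$, and write $H=H_{k_t}$ and $J=J_{k_t}$.

Differentiating $\int k_t=1/c_t-1$ and using (2) gives
$$\frac d{dt}L_1(k_t)=te^u(1-V_1)<0\qquad(0<t<1).$$
Since $L_1(k_1)=0$, we obtain $J'(1)<0$. Also $J(-1+)>0$, $J(1)<0$ and $J(\infty)=0$.

For $\lambda<0$ and $\nu>-1$,
$$\Gamma(\nu+1)\,\nu\,(J(\nu)-\lambda)=\int_0^\infty x^\nu e^{-x}\big[e^xk_t(x)-H(0)-\lambda(x-1)\big]dx.$$
The bracket increases on $(0,u)$ and is convex on $(u,\infty)$. It is continuous if $t>0$, and affine on $(u,\infty)$ if $t=0$. It therefore has at most three sign changes. By (Z), the analytic function $J$ takes each negative value at most twice.

If $J(r)\le0$ and $J'(r)>0$, then $J$ has a negative local minimum in $(-1,r)$ and another in $(1,\infty)$. A level slightly above the higher of them is attained at least three times. This contradiction proves Step 1.

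**Step 2: the case $J_f(r)\le0$.** Put $N(f)=(H_f(r)/H_f(0))^{1/r}$. The assumption means $N(f)\le1$. By (15), choose $t_0$ with $\int k_{t_0}=\int f$. Applying (C) with $\theta(x)=x$ gives
$$N(k_{t_0})\le N(f)\le1=N(k_1).$$
Choose $t\in[t_0,1]$ with $N(k_t)=N(f)$, and put $c=\int f\big/\int k_t\ge1$. Then $ck_t-f$ annihilates $1$ and $x^r$. Apply (C) with $\theta(x)=x^r$ and $\Phi(\theta)=\theta\log\theta$. It gives $crH_{k_t}'(r)\ge rH_f'(r)$. Hence $L_r(f)\ge cL_r(k_t)\ge0$, by Step 1.

**Step 3: the case $J_f(r)>0$.** Write $H=H_f$ and $\beta=H'(r)/H(r)$. We must prove
$$H(0)\le H(r)(1-r\beta).\tag{16}$$
If $r>0$ and $\beta\le0$, this is immediate. If $r<0$, then $H(0)>H(r)$, and (B) forces $\beta>0$. So assume $\beta>0$.

By (B), $H(\nu)\ge e^{\beta(1+\nu)}$ for $\nu\le r$. If $r>0$, this and (15) give $\beta\le e-2$. If $r<0$, the right side of (16) is at least $1+\beta$, so (15) settles the case $\beta\ge e-2$. We may therefore assume $0<\beta\le0.72$.

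Let $\tilde f$ be the multiple of $\exp(-e^{-\beta}x)$ for which $H_{\tilde f}(\nu)=H(r)e^{\beta(\nu-r)}$. Put $d(\nu)=1-H(\nu)/H_{\tilde f}(\nu)$, which lies in $[0,1]$ by (B). Since $H_{\tilde f}(1)\ge e^{2\beta}$, we have $d(1)\ge1-e^{-2\beta}$.

The function $\tilde f-f$ annihilates $x^r$ and $x^r\log x$. By (C) with $\theta=\log$,
$$K(x):=\int_x^\infty y^r\log\frac yx\,(\tilde f-f)(y)\,dy=\int_0^xy^r\log\frac xy\,(\tilde f-f)(y)\,dy\ge0.$$
Fubini's theorem, applied to the first expression for $\nu>r$ and to the second for $\nu<r$, gives
$$\Gamma(\nu+1)H_{\tilde f}(\nu)\,d(\nu)=(\nu-r)^2\int_0^\infty x^{\nu-r-1}K(x)\,dx.$$
Apply Cauchy–Schwarz to the integrals with $\nu=0,1,2$, and use $d(2)\le1$. We obtain
$$\frac{d(0)}{r^2}\ge\frac{(2-r)^2}{2(1-r)^4}(1-e^{-2\beta})^2.$$
Now (16) is equivalent to $d(0)\ge r^2\int_0^\beta ye^{ry}dy$. It thus suffices to show
$$\frac{(2-r)^2}{2(1-r)^4}(1-e^{-2\beta})^2\ge\int_0^\beta ye^{ry}\,dy.$$
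The logarithmic derivative in $r$ is at least $1$ on the left and at most $\beta<1$ on the right. So we only need the case $r=-1$:
$$\tfrac9{32}(1-e^{-2\beta})^2\ge1-(1+\beta)e^{-\beta}.$$
The difference of the two sides vanishes at $\beta=0$. Its derivative is
$$\beta e^{-\beta}\Big[\frac98e^{-\beta}\,\frac{1-e^{-2\beta}}\beta-1\Big],$$
and the bracket is decreasing. So the difference first increases and then decreases. At $\beta=0.72$, the left side exceeds $0.1637$ and the right side is less than $0.1628$. This completes the proof. ∎

## 8. The third phase: proof of Theorem 3

Let $-1<p\le-1/2$. The series in Section 6 gives $M_{-1/2}(0)>(\sqrt\pi+2+\frac23)/e>3/2$. By the inequalities of Jensen and Bernoulli,
$$M_p(0)>(3/2)^{2|p|}\ge1-p.$$
Dominated convergence gives $V_p(0+)=1$ and $V_p(1-)=\Gamma(p+1)$. Hence the factor $M_p+(p-1)V_p$ in (3) tends to $M_p(0)+p-1>0$ at $t=0$, and to $p\,\Gamma(p+1)<0$ at $t=1$. Thus $M_p$ exceeds both of its endpoint values at some $t_*\in(0,1)$. As $p<0$,
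$$\|X_{t_*}\|_p<\min\big(\|X_0\|_p,\|X_1\|_p\big).$$
For every fixed $t$, Lemma 4 gives $\|X_t\|_q/\|X_1\|_q\to1$ as $q\to\infty$. So, for large $q$,
$$R_{p,q}(X_{t_*})>\max\{R_{p,q}(X_0),R_{p,q}(X_1)\}.$$
By (R), the supremum $C^*_{p,q}$ is attained by some $X_t$, necessarily with $0<t<1$. ∎
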